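\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Configurational entropy of blocked Rydberg atoms on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the renewal approach to configurational entropy from the chain to the regular tree of degree $d$, realised as the local limit of random regular graphs. For blocked configurations of Rydberg atoms with blockade range $b$, we determine the annealed entropy exactly, for all $d\ge3$, all $b\ge1$ and all densities. It is an explicit parametric curve, which reduces to the formula of Krapivsky and Luck for $d=2$. For all but finitely many pairs $(d,b)$, we prove that its maximum is also the entropy of a typical graph. When the number $V$ of sites blockaded by one atom is large, the most probable density is $(\ln V-\ln\ln\ln V+o(1))/V$.
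\end{abstract}

\section{Introduction}

An atom excited to a Rydberg state prevents the excitation of its neighbours~\cite{swm}. In the simplest model of this blockade, atoms occupy sites of a graph, at mutual distances larger than an integer $b\ge1$. A configuration is \emph{blocked} if no atom can be added to it. Blocked configurations are exponentially numerous. Their growth rate $S(\rho)$ at density $\rho$ is the configurational entropy, the basic quantity of the Edwards description of jammed states~\cite{edrev}.

The one-dimensional problem is solved. Krapivsky and Luck~\cite{kl} developed a renewal approach, which applies to all rules on the lengths of clusters. For Rydberg atoms it gives
\begin{equation}\label{chain}
S(\rho)=-\ln z-\rho\ln x,\qquad xzJ(z)=1,\qquad J(z)=z^b+\dots+z^{2b},
\end{equation}
where $\rho=-{\rm d}\ln z/{\rm d}\ln x$. Do\v{s}li\'c et al.~\cite{dpsz} obtained the same entropy by a combinatorial method. Reference~\cite{kl} ends by asking for an extension beyond one dimension, and singles out regular trees.

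Less is known in that geometry. For $b=1$, blocked configurations are maximal independent sets. Dall'Asta, Pin and Ramezanpour~\cite{dpr} predicted their entropy on random regular graphs by the non-rigorous cavity method. Taletskii and Malyshev~\cite{tm} counted them on finite complete trees, where the boundary contributes at leading order. For general $b$, bounds on the largest packings of random regular graphs are given in~\cite{bdz}. We are not aware of an earlier determination of the entropy for $b\ge2$, or of a proof that the prediction of~\cite{dpr} holds on typical graphs.

We work on the standard boundary-free version of the tree, a random graph $G$ with $N$ sites of degree $d=q+1\ge3$. It is built by pairing $dN$ half-edges uniformly at random, with $dN$ even. A ball of radius $j$ in the tree has
\[
V_j=1+d\,(1+q+\dots+q^{j-1})
\]
sites, and $V=V_b$ is the blockade volume. Let $Z_G(x)=\sum_{\mathcal C}x^{M(\mathcal C)}$, where $\mathcal C$ runs over the blocked configurations, $M(\mathcal C)$ is the number of atoms, and $x>0$. The annealed free energy and entropy are
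\[
F(x)=\lim_{N\to\infty}\frac1N\ln\Ex Z_G(x),\qquad
S(\rho)=\lim_{\eps\to0}\lim_{N\to\infty}\frac1N\ln\Ex\,\#\{\mathcal C:|M(\mathcal C)/N-\rho|<\eps\}.
\]
We prove three results.

\begin{itemize}
\item[\bf A.] \emph{For all $d\ge3$ and $b\ge1$ these limits exist, and are given by the explicit formulas~\eqref{rec}, \eqref{key} and~\eqref{entropy}. The entropy is strictly concave on the interval~\eqref{range} of allowed densities. Its maximum $S_\star=F(1)$ is reached at a single density $\rho_\star$.}

\item[\bf B.] \emph{Let $W$ be the Lambert function, $W_1=W(V)$ and $W_2=W(W_1)$. As $V\to\infty$, uniformly in $d$ and~$b$,}
\begin{align}
VS_\star&=\tfrac12W_1^2+W_1-\tfrac12W_2^2-W_2+o(1),\label{sstar}\\
V\rho_\star&=W_1+W_2+o(1)=\ln V-\ln\ln\ln V+o(1).\label{rstar}
\end{align}

\item[\bf C.] \emph{For all but finitely many pairs $(d,b)$, and all $1\le x\le\sqrt{\ln V}$, we have $N^{-1}\ln Z_G(x)\to F(x)$ in probability. In particular, with probability tending to one, $G$ has $\exp(NS_\star+o(N))$ blocked configurations, and almost all of them have density $\rho_\star+o(1)$. The same holds for uniformly random simple $d$-regular graphs.}
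\end{itemize}

The renewal equations are solved in section~\ref{s:ren}. Section~\ref{s:thermo} shows that they yield the annealed entropy, and section~\ref{s:simple} works out three simple cases. Results B and C are proved in sections~\ref{s:large} and~\ref{s:typ}. Section~\ref{s:disc} contains a discussion. An appendix extends the general renewal formula of~\cite{kl} to trees, for any finite sets of allowed cluster sizes.

\section{Renewal approach}\label{s:ren}

Throughout, $r=\lfloor b/2\rfloor$ and $c=\lceil b/2\rceil$. The symbol $[\,\cdot\,]$ equals 1 if the enclosed condition holds, and 0 otherwise.

\subsection{Heights}

On a tree there is no interval between consecutive atoms. We use instead the \emph{height} of a site, which is its distance to the nearest atom. The \emph{star} of a site is the list $\sigma=(h;h_1,\dots,h_d)$ of its height and the heights seen along its half-edges. A star is \emph{admissible} if
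\begin{itemize}
\item its entries lie in $\{0,\dots,b\}$, and $|h_i-h|\le1$;
\item the value $h-1$ occurs exactly once if $1\le h\le r$, and at least once if $h>r$;
\item no $h_i$ equals $h$ if $h<c$.
\end{itemize}

On any graph, a labelling whose stars are all admissible is the height function of a blocked configuration. Indeed, the labels are the distances to the set of zeros, and they are at most $b$. Suppose that a closest pair of zeros were at distance $\ell\le b$. The heights along a shortest path between them would be $\min(i,\ell-i)$. The middle site would then violate the second rule for even $\ell$, and the middle edge would violate the third for odd $\ell$.

Conversely, in a blocked configuration, the star of a site is admissible whenever the ball of radius $b+1$ around it is a tree. A violation of either of the last two rules would produce two distinct atoms within distance $b$.

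\subsection{Renewal equations}

Cutting an edge of the tree leaves two branches. Give a weight $m(h,k)>0$ to a branch whose top site has height $h$, when the other end of the edge has height $k$. The admissible \emph{types} $(h,k)$ are those with $|h-k|=1$ or $h=k\ge c$. Removing the top site leaves $q$ new branches, which leads to the equations
\begin{equation}\label{bp}
m(h,k)=z\,x^{[h=0]}\sum m(h_1,h)\cdots m(h_q,h).
\end{equation}
The sum is over admissible stars $(h;k,h_1,\dots,h_q)$, and $z>0$ is a weight per site. These are equations of the Bethe type. They are justified in section~\ref{s:thermo}.

The right-hand side depends on $k$ only through whether $k=h-1$. Write $D_h$ for the weight in that case, and $P_h$ otherwise. With $D_{b+1}=0$, put
\[
Y_h=D_{h+1}+[h\ge c]\,P_h,\qquad X_h=Y_h+P_{h-1}\quad(h>r).
\]
Then~\eqref{bp} reads
\begin{equation}\label{ren}
\begin{aligned}
D_h&=zX_h^q,& P_h&=z(X_h^q-Y_h^q)&&(r<h\le b),\\
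D_h&=zY_h^q,& P_h&=zqP_{h-1}Y_h^{q-1}&&(1\le h\le r),\\
&& P_0&=zxY_0^q.
\end{aligned}
\end{equation}
These equations are invariant under $(m,z)\to(tm,t^{1-q}z)$, so we may set $P_b=Y_b=1$. For any $z>0$, the first line is solved from the top down, for $h=b,\dots,r+1$:
\begin{equation}\label{rec}
X_h=(Y_h^q+P_h/z)^{1/q},\qquad P_{h-1}=X_h-Y_h,\qquad Y_{h-1}=zX_h^q+[h>c]\,P_{h-1}.
\end{equation}
The second line gives $Y_{h-1}=zY_h^q$ and $P_hY_h=qP_{h-1}Y_{h-1}$. Hence $P_rY_r=q^rP_0Y_0$ and $zY_0^d=z^{V_r}Y_r^{dq^r}$. All weights are positive, and the last line determines $x$:
\begin{equation}\label{key}
xzJ(z)=1,\qquad J(z)=\frac{q^r\,z^{V_r-1}\,Y_r^{dq^r-1}}{P_r}.
\end{equation}
This is the counterpart on the tree of the renewal equation in~\eqref{chain}.

Each solution defines a probability distribution on admissible stars,
\begin{equation}\label{star}
p_x(\sigma)=\frac z\Omega\,x^{[h=0]}\prod_{i=1}^dm(h_i,h),\qquad
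\Omega=2\sum_{h=1}^bP_{h-1}D_h+\sum_{h=c}^bP_h^2,
\end{equation}
whose edge marginal is $m(h,k)m(k,h)/\Omega$. It also defines a random blocked configuration of the tree, with law $\mu_x$. Draw the star of the root from $p_x$. Then draw each further star from $p_x$ conditioned on the type of the edge leading to it.

\subsection{Uniqueness}\label{s:uniq}

We show that each $x$ arises from at most one $z$. With $X_{b+1}=0$, introduce
\[
E_h=z(Y_h^q-X_{h+1}^q)\qquad(c\le h\le b).
\]
Equations~\eqref{ren} imply
\begin{equation}\label{erel}
Y_h=D_h-E_h\quad(h>r),\qquad X_h=Y_{h-1}-E_h\quad(h>c).
\end{equation}
Rescale the weights so that $z=1$ and $Y_b=t$. The former value of $z$ is then $t^{q-1}$. Starting from $E_b=t^q$, we have
\[
X_h^q=Y_h+E_h\quad(h>r),\qquad Y_{h-1}=X_h+E_h,\quad E_{h-1}=(X_h+E_h)^q-X_h^q\quad(h>c).
\]
For odd $b$ we also have $Y_r=X_c^q$. All these quantities are therefore positive, and have positive derivatives in~$t$.

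Suppose that $P_h/Y_h$ is non-increasing in $t$ for some $h>r$, as it is for $h=b$. Then $(X_h/Y_h)^q=1+(P_h/Y_h)Y_h^{1-q}$ decreases. So does $P_{h-1}/D_h=(1-Y_h/X_h)X_h^{1-q}$, and hence so does $P_{h-1}/Y_{h-1}$. By induction $P_r/Y_r$ decreases. It follows that
\[
x=q^{-r}\,(P_r/Y_r)\,Y_r^{2-dq^r}
\]
has a strictly negative derivative in $t$.

\section{Thermodynamic limit}\label{s:thermo}

\subsection{Counting height functions}

Consider labellings of $G$ by any finite alphabet, with prescribed star frequencies $p$. Let $\bar p(h,k)$ be the frequency of half-edges of type $(h,k)$, which must be symmetric. Assigning the stars and then pairing compatible half-edges, we find that the mean number of such labellings is
\begin{equation}\label{count}
\frac{N!}{\prod_\sigma(Np(\sigma))!}\;
\frac{\prod_{h<k}(dN\bar p(h,k))!\,\prod_h(dN\bar p(h,h)-1)!!}{(dN-1)!!}
={\rm e}^{N\Psi(p)+O(\ln N)}.
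\end{equation}
Here $\Psi(p)=H(p)-\frac d2H(\bar p)$, and $H$ is the Shannon entropy. This formula is standard (see~\cite{bowen,bbs}).

Let $\mathcal P$ be the polytope of distributions on admissible stars with symmetric $\bar p$, and let $\rho(p)$ be the frequency of height zero. A blocked configuration may have non-admissible stars near short cycles. The mean number of families of $k$ disjoint cycles of bounded length is at most $C^k/k!$ for small $k/N$. So the probability that more than $\eps N$ sites are affected decays faster than exponentially, for each $\eps>0$. Since $\Psi$ is continuous and there are polynomially many $p$, the annealed entropy is at most the maximum of $\Psi$ over $\mathcal P$ at density $\rho$. Likewise, $F(x)$ is at most the maximum of $\Psi(p)+\rho(p)\ln x$.

\subsection{Location of the maximum}

The function $\Psi$ need not be concave, so we must exclude maxima on the boundary of $\mathcal P$. Let $p$ maximise $\Psi+\rho\ln x$. It is invariant under permutations of $h_1,\dots,h_d$, since averaging over them would otherwise increase $H(p)$ and leave $\bar p$ unchanged. Working outward from a root, we can build a blocked configuration $\mathcal C$ of the tree whose stars all lie in the support of $p$.

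Suppose that an admissible star $\sigma$ is outside that support. It occurs at the root of some blocked configuration $\mathcal C'$, because the distributions~\eqref{star} are strictly positive. Keep the atoms of $\mathcal C'$ within distance $2b+1$ of the root, and those of $\mathcal C$ beyond distance $3b+1$. Then add atoms until the configuration is blocked. The result has star $\sigma$ at the root, and differs from $\mathcal C$ at finitely many sites.

Let $\nu$ be the resulting change in the numbers of stars. Then $p+\eps\nu\in\mathcal P$ for small $\eps>0$, and
\[
\Psi(p+\eps\nu)-\Psi(p)=(n_s-n_e)\,\eps\ln(1/\eps)+O(\eps).
\]
Here $n_s\ge1$ counts the sites whose new star is outside the support of $p$, and $n_e$ counts the edges whose new type is outside the support of $\bar p$. Both ends of each such edge are counted in $n_s$, and these edges form a forest. Thus $n_e<n_s$, which contradicts maximality.

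So $p$ is strictly positive. The Lagrange conditions read
\[
p(\sigma)=z\,x^{[h=0]}\prod_im(h_i,h),\qquad m(k,h)=\bar p(h,k)^{1/2}{\rm e}^{\Gamma(h,k)},
\]
where the antisymmetric multiplier $\Gamma$ enforces the symmetry of $\bar p$. In particular $\bar p(h,k)=m(h,k)m(k,h)$. Summing $p$ over $q$ of the neighbours gives~\eqref{bp}. By section~\ref{s:uniq}, for each $x>0$ there is thus exactly one solution up to scaling, and $p_x$ is the unique maximiser.

Finally, $p_x$ is realised by integer counts, up to errors $O(1)$. Choose $M=\lfloor N\rho(p_x)\rfloor$. This fixes the numbers of sites of height $h\le r$ and of edges $(h-1,h)$ with $h\le c$. Round the other numbers of sites and edges. For $h=c,\dots,b-1$, adjust the number of edges $(h,h+1)$ by at most one, so that an even number of half-edges of type $(h,h)$ remains. The parity at height $b$ is then automatic. As every admissible star has positive frequency, these totals are met by altering $O(1)$ stars in a rounding of $Np_x$. The upper bounds are therefore attained, already by admissible labellings.

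\subsection{Configurational entropy}

Inserting~\eqref{star} into $\Psi$, we find that the mean values of $\ln m$ cancel. We obtain
\begin{equation}\label{entropy}
F=-\ln z-\frac{q-1}2\ln\Omega,\qquad
\rho=\frac{P_rY_r}{q^r\,\Omega},\qquad
S(\rho)=F-\rho\ln x .
\end{equation}
In $\Omega$, the terms with $h\le c$ are given by $P_{h-1}D_h=q^{h-1-r}P_rY_r$. Equations~\eqref{rec}, \eqref{key} and~\eqref{entropy} thus express $\rho$ and $S$ explicitly in terms of $z\in(0,\infty)$.

The function $F$ is convex in $\ln x$, with slope $\rho$. It is analytic by section~\ref{s:uniq}. As $x$ increases from $0$ to $\infty$, the density therefore increases strictly between its extreme values on $\mathcal P$:
\begin{equation}\label{range}
\frac1{V_b}<\rho<\frac1{V_r+[b\text{ odd}]\,q^r}.
\end{equation}
To see these values, note that the fraction of sites of height $h\ge1$ is at most $dq^{h-1}\rho$, with equality for $h\le r$. For odd $b$, the fraction at height $r+1$ is at least $q^r\rho$. The lower end is reached when the balls of radius $b$ tile the tree. The upper end is reached when no site lies above height $r$ (even $b$), or when the sites of height $r+1$ have only lower neighbours (odd $b$).

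Since ${\rm d}S/{\rm d}\rho=-\ln x$, the entropy is strictly concave, and is maximal at $x=1$. This proves result~A.

\section{Three simple cases}\label{s:simple}

\subsection{The chain}

For $q=1$, the recursion~\eqref{rec} gives $P_h=z^{h-b}$, and $Y_h=z^{h-b}+\dots+z^{b-h}$ for $h\ge c$. For either parity of $b$, equation~\eqref{key} yields $J(z)=z^b+\dots+z^{2b}$. The term in $\ln\Omega$ drops out of~\eqref{entropy}, and we recover~\eqref{chain}.

\subsection{Blockade range $b=1$}

Take $z=1$, $Y_b=t$ and $X=(t+t^q)^{1/q}$. Then
\[
x=\frac{X-t}{X^{q^2}},\qquad \Omega=2(X-t)X^q+t^2,\qquad \rho=\frac{(X-t)X^q}{\Omega}.
\]
The weights $(P_0,P_1,E_1)$ are proportional to the cavity probabilities $(r_1,r_0,r_{00})$ of~\cite{dpr}. Result~C thus confirms, for all large $d$, the number of maximal independent sets predicted there.

\subsection{Blockade range $b=2$}

With the same $t$ and $X$, and with $Y=X+t^q$, we have
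\[
x=\frac{X-t}{q\,Y^{dq-1}},\qquad
\Omega=\frac2q(X-t)Y+Y^2-X^{2q}+t^2,\qquad
\rho=\frac{(X-t)Y}{q\,\Omega}.
\]

\section{The regime of large blockade volume}\label{s:large}

Let $L=\ln V$, and assume $1\le x\le\sqrt L$. In this section and the next, $V$ is large and all implied constants are absolute. We use $q^b\le V\le3q^b$ throughout.

\subsection{A reflection inequality}

Put $T=Y_r$ for even $b$, and $T=X_c$ for odd $b$. In both cases
\begin{equation}\label{trel}
D_c=zT^q,\qquad T=D_c+P_r-E_c .
\end{equation}
From now on we normalise the weights by $T=1$. We write $z={\rm e}^{-a}$ and $s=1-z=P_r-E_c$. Equation~\eqref{key} becomes
\[
P_r=xq^rz^K,\qquad K=V_c-[b\text{ odd}],\qquad q^c\le K\le3q^c .
\]

High and low levels can be compared. We have $Y_c\le Y_r$. Moreover $Y_{h+1}\le zY_h^q$ for $h\ge c$, whereas $Y_{j-1}=zY_j^q$ for $1\le j\le r$. Hence $Y_{b-j}\le Y_j$ for $0\le j\le r$. Next, $E_b=zY_b^q$, and $E_h\le zqY_h^{q-1}E_{h+1}$ by~\eqref{erel}. Comparing with the equations for $P_j$ gives $xE_{b-j}\le P_j$ by induction on $j$. In particular
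\begin{equation}\label{refl}
xE_c\le P_r,\qquad\text{so that}\qquad z\le1 .
\end{equation}

This can be sharpened. We have $Y_{r+1}\le z-E_c\le Y_{c-1}{\rm e}^{-E_c}$, whence $Y_b\le Y_0\exp(-q^{c-1}E_c)$. The same induction then gives $xE_c\le P_r\exp(-q^cE_c)$. In terms of $\eta=q^cE_c$ and $\theta=q^cP_r$, we have obtained
\[
\eta{\rm e}^\eta\le\theta,\qquad \theta=\eta+q^cs,\qquad \theta=xq^b{\rm e}^{-Ka}.
\]
The first relation gives $\eta\le\ln(1+\theta)$. If $\theta\ge1$, the third gives $q^cs\le Ka\le2L$, and so $\theta=O(L)$ by the second. The third now gives $Ka\ge L-O(\ln L)$, which bounds $s$ and $\theta$ from below. Altogether
\begin{equation}\label{rough}
\eta=O(\ln L),\quad \tfrac14L\le q^cs\le\theta=O(L),\quad Ka=L+O(\ln L),\quad z^K=O(L/V).
\end{equation}

\subsection{The upper levels}

For $c\le h\le b$, set $w_h=E_hY_h$ and $\delta_h=E_h/Y_h$. For $h>c$, define $\gamma_h$ by
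\begin{equation}\label{gam}
{\rm e}^{\gamma_h}=\frac{zY_{h-1}^q}{Y_h}=1+\frac{E_{h-1}+E_h}{Y_h}.
\end{equation}
By~\eqref{erel} we have $0\le\gamma_h\le d\delta_h$. The mean value theorem applied to $E_{h-1}$ gives
\begin{equation}\label{wrec}
qw_h\le w_{h-1}\le qw_h{\rm e}^{\gamma_h}.
\end{equation}
As $Y_h\le1$, it follows that $w_h\le\eta q^{-h}$.

Let $\ell=q^{b-h+1}+1\ge3$. The bounds $E_j\le qE_{j+1}$ and $Y_{j+1}\le Y_j^q$ give $w_h\le q^{b-h}Y_h^\ell$. Eliminating $Y_h$ from $\delta_h=w_h/Y_h^2$, we get
\[
\delta_h\le(1+\eta)\,q^{-h+2b/\ell}.
\]
Call a level $h$ \emph{ordinary} if $q^{b-h+1}\ge L^2$, and \emph{exceptional} otherwise. Level $c$ is ordinary. There are $O(\ln L)$ exceptional levels, and there are none unless $q<L^2$. We have
\begin{equation}\label{delta}
\delta_h=O(q^{-h}\ln L)\ \text{ at ordinary levels},\qquad
\delta_h=O(L^3V^{-1/3})\ \text{ at exceptional levels}.
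\end{equation}
In particular $\sum\delta_h$ and $\sum\gamma_h$ are $O(V^{-1/4})$. Since $Y_c$ equals $1$ or $1-P_r$, equation~\eqref{wrec} yields
\begin{equation}\label{wh}
w_h=\eta q^{-h}\bigl(1+O(V^{-1/4})\bigr).
\end{equation}

Iterating~\eqref{gam} gives an exact expression for $w_b=zY_b^d$:
\begin{equation}\label{wb}
-\ln w_b=aV_c+d\sum_{h>c}q^{b-h}\gamma_h+[b\text{ odd}]\,dq^r\ln\frac{z}{z-E_c}.
\end{equation}
The right-hand side is $O(L)$ by~\eqref{rough} and~\eqref{delta}. At ordinary levels we therefore have $-\ln Y_h\le-q^{h-b}\ln Y_b=O(1/L)$. With relative errors $O(1/L)$, this gives
\begin{equation}\label{ord}
Y_h\approx1,\qquad E_h\approx\eta q^{-h},\qquad\gamma_h\approx d\eta q^{-h}.
\end{equation}

\subsection{Entropy and density}

Set $x=1$, and put $\kappa=d/(q-1)$, $A=\kappa q^ca$ and $y=\kappa\eta$. Note that $V_j=\kappa q^j+O(1)$.

We insert~\eqref{ord} into~\eqref{wb} and sum the geometric series. Exceptional levels contribute $O(V^{-1/4})$. The last two terms add up to $y+O(\ln L/L)$ for either parity, because $\kappa+d=\kappa q$. We also have $Vw_b=y(1+O(V^{-1/4}))$ by~\eqref{wh}. Together with the two expressions for $\theta$, this gives
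\begin{equation}\label{Ay}
y=V{\rm e}^{-A-y}\bigl(1+O(\ln L/L)\bigr),\qquad A+y=V{\rm e}^{-A}\bigl(1+O(V^{-1/4})\bigr).
\end{equation}

It remains to evaluate $\Omega$ to second order. Writing $P_h^2+2P_hD_{h+1}=Y_h^2-D_{h+1}^2$ for $h\ge c$, we have
\[
\Omega=2\,\frac{q^c-1}{q-1}\,P_0Y_0+Y_c^2-\sum_{h>c}(2w_h+E_h^2).
\]
Taylor's formula applied to $w_{h-1}=z(Y_{h-1}^d-X_h^d)-D_hE_h$ gives
\[
w_{h-1}=qw_h+q\bigl(1+\tfrac12d\vartheta_h\bigr)E_h^2,\qquad Y_h\le\vartheta_h\le1 .
\]
We sum this over $h>c$. We use~\eqref{ord} at ordinary levels, and $E_h^2=w_h\delta_h$ at exceptional ones. The result is
\[
\frac{q-1}2\sum_{h>c}(2w_h+E_h^2)=w_c-w_b-\frac d2\sum_{h>c}(1+q\vartheta_h)E_h^2
=w_c-w_b-\frac\kappa2E_c^2+o(1/V).
\]
For even $b$ we have $Y_c=1$ and $q^cP_0Y_0=P_r$. For odd $b$ we have $Y_c=1-P_r$ and $q^cP_0Y_0=qzP_r$. With $P_r=s+E_c$, we find
\[
\frac{q-1}2(\Omega-1)=s-P_0Y_0+w_b+\frac\kappa2E_c^2-[b\text{ odd}]\,\frac d2(s^2-E_c^2)+o(1/V).
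\]
The right-hand side is $a+O(L^2/V)$. Expanding $\ln\Omega$ and $s$ to second order in~\eqref{entropy}, we obtain
\[
F=\frac\kappa2\,q^{2c-b}(a^2-E_c^2)+P_0Y_0-w_b+o(1/V).
\]
Since $VP_0Y_0=A+y+o(1)$ and $\rho=P_0Y_0/\Omega$, this means that
\[
VS_\star=\tfrac12A^2+A-\tfrac12y^2+o(1),\qquad V\rho_\star=A+y+o(1).
\]

The second relation in~\eqref{Ay} gives $A=W_1-y/W_1+O(\ln^2L/L^2)$. Dividing the two relations gives $y{\rm e}^y=W_1(1+O(\ln L/L))$, so that $y=W_2+O(\ln L/L)$. Finally $W_1+W_2=\ln V-\ln W_2$, and $W_2/\ln\ln V\to1$. This proves~\eqref{sstar} and~\eqref{rstar}.

\section{Typical graphs}\label{s:typ}

A mean value can be dominated by rare graphs. To exclude this, we show that under $\mu_x$ the distant heights carry no information about the star at the root. This property is called non-reconstruction. For the hard-core gas, which has no maximality constraint, it was studied in~\cite{martin,bst}. The step from non-reconstruction to typical graphs follows a known strategy~\cite{colms,shriver}, which we carry out for our hard constraints in section~\ref{s:transfer}.

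\subsection{Laws of the boundary data}

In a branch with top site $o$, let $\zeta$ be the list of the types of the $q^n$ edges lying $n$ levels below the cut edge. Multiply the law of $\zeta$ under $\mu_x$, given that the cut edge has type $(h,k)$, by $m(h,k)$. This defines measures $\bP_h$ and $\bD_h$, with total masses $P_h$ and $D_h$.

These measures obey~\eqref{ren}, with products replaced by tensor products of measures at depth $n-1$. The factor $q$ in the second line becomes a sum over the position of $\bP_{h-1}$. Define $\bX_h$, $\bY_h$, $\bE_h$ and $\bT$ as before. We suppress the index $n$, which is always large. Then~\eqref{erel} and~\eqref{trel} hold for measures, and
\begin{equation}\label{etens}
\bE_b=z\bY_b^{\otimes q},\qquad
\bE_h=z\sum_{i=1}^q\bY_h^{\otimes(i-1)}\otimes\bE_{h+1}\otimes\bX_{h+1}^{\otimes(q-i)}.
\end{equation}
So each $\bE_h$ is non-negative, and the proof of~\eqref{refl} applies at every $\zeta$. With $\bD=\bD_c=z\bT^{\otimes q}$, we get, for $x\ge1$,
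\begin{equation}\label{dom}
\bT=\bD+\bR,\qquad 0\le\bR=\bP_r-\bE_c\le\bP_r .
\end{equation}
Here $\bT$ is a probability measure, and $\bR$ has mass $s$. The rest of the argument depends on this positivity.

For a site $v$ of the branch, let $\phi_v\in[0,1]$ be the ratio $\bD/\bT$, evaluated on the data below $v$. For a finite connected set $U$ containing $o$, put $\bT_U=\bT\prod_{v\in U}\phi_v$. This is $z^{|U|}$ times the tensor product of the measures $\bT$ on the branches hanging from $U$.

For $h\le c$ we have $\bD_h=\bT_U$, where $U$ consists of the sites of depth at most $c-h$. Unfolding the equations for $\bP_j$ then gives
\begin{equation}\label{psum}
\bP_j=x\sum_{u\text{ at depth }j}\bT_{B(u)}\qquad(0\le j\le r),
\end{equation}
where $B(u)$ is the set of sites of the branch within distance $c$ of $u$. For $j=r$ we have $|B(u)|=K$. All our measures are bounded by multiples of $\bT$, uniformly in $n$.

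Let $\|\bS\|^2=\sum_\zeta\bS(\zeta)^2/\bT(\zeta)$. For a non-negative measure $\bS$ of mass $S$, define
\[
\chi(\bS)=\limsup_{n\to\infty}\|\bS/S-\bT\|,\qquad\lambda(\bS)=\sqrt{\ln(1+\chi(\bS)^2)} .
\]
Our aim is to prove that $\eps=\chi(\bD)$ vanishes.

\subsection{An a priori bound}

Let $\omega_n=s^{-1}\sum_\zeta\bR^2/\bD$. As $\bD/z-\bT=(s\bT-\bR)/z$, we have $\eps^2\le sz^{-2}\limsup\omega_n$. By Jensen's inequality under the law $\bR/s$, the mean of $\bD/\bT$ under the law $\bD/z$ is
\begin{equation}\label{jensen}
1-\frac1z\sum_\zeta\frac{\bR}{1+\bR/\bD}\le1-\frac s{1+\omega_n}.
\end{equation}
Equations~\eqref{dom} and~\eqref{psum} give
\[
s\omega_n\le x^2\sum_{u,u'}\sum_\zeta\bT_{B(u)\cup B(u')}\prod_{v\in B(u)\cap B(u'),\ v\ne o}\phi_v ,
\]
where $u$ and $u'$ have depth $r$.

For $u=u'$, keep only the factors $\phi_v$ of the $q^c$ sites lying $c$ levels below $u$. Under $\bT_{B(u)}/z^K$, the data below these sites are independent, with law $\bD/z$ at depth $n-b$. By~\eqref{jensen}, the sum over $\zeta$ is at most $z^K\exp(-q^cs/(1+\omega_{n-b}))$.

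For $u\ne u'$, drop all the factors $\phi_v$. Given $u$, fewer than $q^k$ sites $u'$ lie at distance $2k$. For these, $|B(u)\cap B(u')|\le V_{c-k}\le Kq^{-k}$. The sum over $u'\ne u$ and $\zeta$ is therefore at most $z^K$ times
\[
\sum_{k=1}^rq^kz^{K(1-q^{-k})}=O(L^2V^{-1/2}).
\]
To get this estimate, use~\eqref{rough}, and bound the power of $z$ by $z^{K/2}$ if $q^k<L$ and by $O(z^K)$ otherwise.

Since $xq^rz^K=P_r$ and $P_r/s\to1$, we arrive at
\[
\omega_n\le2x\left[\exp\left(-\frac{L}{4(1+\omega_{n-b})}\right)+V^{-1/3}\right].
\]
One application gives $\omega_n\le3x$ for all large $n$. A second one gives $\omega_n\le3\sqrt L\,{\rm e}^{-\sqrt L/16}$. Hence
\begin{equation}\label{apriori}
K\eps^2=O(L^{-2}).
\end{equation}

\subsection{Contraction}

We use three rules. They rely on the fact that $f(\chi)=\sqrt{\ln(1+\chi^2)}$ is increasing, while $f(\chi)/\chi$ is decreasing and at most 1. In particular $f(t\chi+\chi')\le tf(\chi)+\chi'$ for $t\ge1$.

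\begin{itemize}
\item \emph{Products.} We have $\lambda(\bS_1\otimes\dots\otimes\bS_q)\le z^{-1/2}\bigl(\sum_i\lambda(\bS_i)^2\bigr)^{1/2}+\eps$. Indeed, $1+\chi^2$ is multiplicative when the reference measure is $\bT^{\otimes q}$. Passing to the reference measure $\bT\ge z\bT^{\otimes q}$ multiplies norms by at most $z^{-1/2}$. The triangle inequality adds $\eps$.

\item \emph{Sums.} The value of $\lambda$ for a sum of non-negative measures is at most the largest of their values, by convexity of the norm.

\item \emph{Differences.} Let $\bS'=\bS-\bE$, where all three measures are non-negative and $E\le\delta S'$. Then $\lambda(\bS')\le(1+\delta)\lambda(\bS)+\min(\sqrt{2\delta},\,\delta\chi(\bE))$. The first bound follows from $\|\bS'\|\le\|\bS\|$, and the second from the triangle inequality.
\end{itemize}

By~\eqref{rough} and~\eqref{delta}, both $z^{-b}$ and $\prod_h(1+\delta_h)$ are $1+o(1)$.

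We start with the lower levels. Let $U$ have depth at most $b$, with $n_j$ sites at depth $j$. The product rule and Minkowski's inequality give, by induction on the depth,
\begin{equation}\label{tu}
\lambda(\bT_U)\le z^{-b/2}\,\eps\sum_j\sqrt{n_j}.
\end{equation}
For $U=B(u)$ this is at most $2\eps\sqrt{(b+1)K}$, which is $o(1)$ by~\eqref{apriori}. The sum rule then yields
\begin{equation}\label{chip}
\chi(\bP_r)=O(\sqrt L\,q^{c/2}\eps).
\end{equation}

For the upper levels, define
\[
\chi_E=\max_h\chi(\bE_h),\qquad \tau_h=\min(\sqrt{2\delta_h},\,\delta_h\chi_E),\qquad
\Theta=q^{c/2}(\eps+\tau_c)+\sum_{h>c}q^{(b-h+2)/2}\tau_h .
\]
We have $\lambda(\bY_c)=0$ for even $b$, and $\lambda(\bY_c)\le2\eps+\tau_c$ for odd $b$. For $h>c$, equation~\eqref{erel} and the rules give
\[
\lambda(\bX_h)\le(1+\delta_h)\lambda(\bY_{h-1})+\tau_h,\qquad
\lambda(\bY_h)\le(1+\delta_h)\bigl(\sqrt{q/z}\,\lambda(\bX_h)+\eps\bigr)+\tau_h .
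\]
Iterating upward, we obtain
\begin{equation}\label{xy}
\lambda(\bY_h)=O(q^{(h-b-1)/2}\Theta),\qquad\lambda(\bX_h)=O(q^{(h-b-2)/2}\Theta).
\end{equation}
By~\eqref{etens}, it follows that $\lambda(\bE_h)\le z^{-1/2}\lambda(\bE_{h+1})+O(q^{(h-b)/2}\Theta)+\eps$, where the first term is absent for $h=b$. Iterating downward gives $\lambda(\bE_h)=O(\Theta)$ for all $h$.

We now bound $\Theta$ in two steps. Equation~\eqref{delta} implies
\[
q^{c/2}\sqrt{\delta_c}+\sum_{h>c}q^{(b-h+2)/2}\sqrt{\delta_h}=O(\sqrt{\ln L}).
\]
First use $\tau_h\le\sqrt{2\delta_h}$ and~\eqref{apriori}. This gives $\Theta^2=O(\ln L)$. As $\chi\le\lambda{\rm e}^{\lambda^2/2}$, we deduce that $\chi_E\le L^C\Theta$ for an absolute constant $C$. Next use $\tau_h\le\delta_h\chi_E$ and $\delta_h=O(V^{-1/4})$. This gives
\[
\Theta\le q^{c/2}\eps+O(L^{C+1}V^{-1/8})\,\Theta,\qquad\text{and so}\qquad\Theta\le2q^{c/2}\eps .
\]

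Finally, \eqref{dom}, \eqref{rough} and~\eqref{chip} yield
\[
z\eps\le P_r\,\chi(\bP_r)+E_c\,\chi(\bE_c)=O(L^{C+2}q^{-c/2})\,\eps .
\]
Since $q^c\ge\sqrt{V/3}$, this forces $\eps=0$ once $V$ exceeds an absolute constant. That condition excludes only finitely many pairs $(d,b)$.

By~\eqref{psum}, \eqref{tu} and~\eqref{xy}, $\chi$ then vanishes for all the $\bD_h$ and for $\bP_0,\dots,\bP_r$. It also vanishes for $\bP_h=\bY_h-\bD_{h+1}$ with $h>r$. Thus, whatever the star at the root, the law of the data in the $d$ branches around it is within $o(1)$ of $\bT^{\otimes d}$ in total variation. By Bayes' formula, the conditional law of that star given these data tends to $p_x$ in mean, as $n\to\infty$.

\subsection{From the tree to the graph}\label{s:transfer}

Let $\tilde Z_G\le Z_G(x)$ be the sum of $x^M$ over admissible labellings. Section~\ref{s:thermo} gives $\Ex\tilde Z_G={\rm e}^{NF+o(N)}$. Bias the law of $G$ by $\tilde Z_G$. Given $G$, draw two independent admissible labellings with weights $x^M$, and call their stars $\sigma_v$ and $\sigma'_v$.

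As the maximiser is unique, the star frequencies of each labelling tend to $p_x$ in probability. Given the stars of the first labelling, the pairing is uniform among the compatible ones. The labelled neighbourhood of a site therefore converges in law to $\mu_x$.

Fix two stars $\sigma$ and $\sigma'$, and consider
\[
\frac1N\sum_v\bigl([\sigma_v=\sigma]-p_x(\sigma)\bigr)\,[\sigma'_v=\sigma'] .
\]
In the mean of its square, all but $O(N)$ pairs $(v,w)$ are farther apart than any fixed distance. For such a pair, condition on $G$, on the second labelling, and on the first labelling at distance at least $n$ from $v$. If the ball of radius $n+2$ around $v$ is a tree, the conditional law of $\sigma_v$ is the one computed under $\mu_x$ from the boundary data. By non-reconstruction, the mean square tends to zero as $N\to\infty$ and then $n\to\infty$. So the joint star frequencies tend to $p_x\otimes p_x$.

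Let $Z^{(2)}_G\le\tilde Z_G^2$ be the sum of $x^{M+M'}$ over the pairs of admissible labellings whose joint frequencies are within $\delta$ of $p_x\otimes p_x$. We have just shown that $\Ex[Z^{(2)}_G/\tilde Z_G]=(1-o(1))\,\Ex\tilde Z_G$. Hence $\Ex\sqrt{Z_G^{(2)}}\ge\frac12\Ex\tilde Z_G$.

Now apply~\eqref{count} to pairs of heights. Since $\Psi(p_x\otimes p_x)=2\Psi(p_x)$, we get $\Ex Z_G^{(2)}\le{\rm e}^{N(2F+\delta')}$, where $\delta'\to0$ as $\delta\to0$. The Paley--Zygmund inequality for $\sqrt{Z_G^{(2)}}$ then gives
\begin{equation}\label{pz}
\Pr\bigl(Z_G(x)\ge\tfrac14\Ex\tilde Z_G\bigr)\ge{\rm e}^{-o(N)} .
\end{equation}

It remains to show that $\ln Z_G$ is concentrated. Let $G'$ be obtained from $G$ by re-pairing the ends of two edges. The relation `within distance $b$' changes only between sites of a set $U$ of size at most $4V$. Given a blocked configuration of $G$, delete its atoms in $U$ and complete it to a blocked configuration of $G'$. All changes take place within distance $b$ of $U$, a fixed set of at most $4V^2$ sites. By symmetry, $|\ln Z_G-\ln Z_{G'}|\le C_0=4V^2\ln(2x)$.

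Any function of the pairing that changes by at most $C_0$ under such a switching deviates from its mean by $t$ or more with probability at most $2\exp(-t^2/(dNC_0^2))$~\cite[Theorem~2.19]{wormald}. With~\eqref{pz}, this gives $\ln Z_G\ge NF-o(N)$ with probability tending to one. Markov's inequality gives the matching upper bound.

By strict concavity of $S$ and Markov's inequality again, densities away from $\rho(p_x)$ carry an exponentially small fraction of $Z_G$. Finally, $G$ is simple with probability bounded away from zero, and is then uniformly distributed~\cite{wormald}. This proves result~C.

\section{Discussion}\label{s:disc}

The renewal approach extends to regular trees once intervals are replaced by heights. The polynomial $J(z)$ of the chain becomes the nested radical~\eqref{key}, and the entropy acquires the term $-\frac12(q-1)\ln\Omega$.

The behaviour at large blockade range changes qualitatively. On the chain, the most probable density approaches close packing, with a relative correction $1/\ln b$~\cite{kl}. On a tree, \eqref{rstar} and~\eqref{range} show that it is a vanishing fraction of close packing, of order $q^{-c}\ln V$. The Lambert function of the one-dimensional theory appears twice. Its second occurrence comes from the quantities $E_h$, which express that no atom can be added, and it produces the triple logarithm.

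Results A and B hold without restriction on $(d,b)$. Result~C leaves out finitely many pairs, and we have not computed the threshold on $V$. It also leaves out $x<1$, where the positivity in~\eqref{dom} is not guaranteed, and $x>\sqrt{\ln V}$. Some restriction on $x$ is necessary. For $b=1$, the annealed entropy tends to $(1-d/2)\ln2<0$ at close packing, so it cannot describe a typical graph there. It remains open to find the exact range in which the annealed and typical entropies agree.

\appendix
\section{Rules on cluster sizes}

The general ensembles of~\cite{kl} require the sizes of the occupied and empty clusters to belong to given sets $\mathcal I$ and $\mathcal J$. We compute their annealed entropy on $G$ when both sets are finite and non-empty. Divisibility conditions may occur, so the limit in $N$ is understood as an upper limit.

A subtree with $i$ sites has $(q-1)i+2$ boundary edges. The numbers of such subtrees hanging from a given edge, and per site, are respectively~\cite{fe}
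\[
t_i=\frac1{(q-1)i+1}\binom{qi}{i},\qquad \tilde t_i=\frac{d\,t_i}{(q-1)i+2}.
\]
Let there be $Nn_i$ occupied clusters of size $i$, $Nn'_j$ empty clusters of size $j$, and $Ne$ edges between the two kinds. These numbers obey
\[
\sum_iin_i=\rho,\qquad\sum_jjn'_j=1-\rho,\qquad\sum_i((q-1)i+2)n_i=\sum_j((q-1)j+2)n'_j=e .
\]
Each cluster containing a cycle costs an extra factor $O(1/N)$, so such clusters do not affect the exponential rate. There are $i!\,d^{i-1}\tilde t_i$ ways to join $i$ given sites into a tree, and $(Ne)!$ ways to pair the boundary half-edges. Stirling's formula gives the rate
\[
\sum_in_i\ln\frac{\tilde t_i}{n_i}+\sum_jn'_j\ln\frac{\tilde t_j}{n'_j}+e\ln\frac ed .
\]

This function is concave at fixed $\rho$. Indeed, put $n=\sum n_i$ and $n'=\sum n'_j$. Any variation has $\delta n=\delta n'=\delta e/2$. By the Cauchy--Schwarz inequality, the second variation is at most $(\delta e)^2\bigl(1/e-1/(4n)-1/(4n')\bigr)$. This is non-positive, because $e\ge2n$ and $e\ge2n'$.

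The terms $-n_i\ln n_i$ and $-n'_j\ln n'_j$ exclude boundary maxima at interior densities. Introduce $I(\alpha)=\sum_{i\in\mathcal I}t_i\alpha^i$ and $J(\beta)=\sum_{j\in\mathcal J}t_j\beta^j$. The Lagrange conditions give
\[
n_i=\frac{g\,\tilde t_i\alpha^i}{I(\alpha)},\qquad n'_j=\frac{g\,\tilde t_j\beta^j}{J(\beta)},\qquad e=dg,\qquad I(\alpha)J(\beta)=1,
\]
where $g$ is fixed by $\sum in_i+\sum jn'_j=1$. The entropy at density $\rho=\sum in_i$ is therefore
\[
S(\rho)=-\rho\ln\alpha-(1-\rho)\ln\beta+\frac{q-1}2\bigl(\ln g+(1-2\rho)\ln I(\alpha)\bigr).
\]
For $q=1$ we have $t_i=1$. Setting $\alpha=xz$ and $\beta=z$, we recover the equation $I(xz)J(z)=1$ and the entropy of~\cite{kl}.

\end{document}
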